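\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of propagation for a non local reaction diffusion
equation structured in space and trait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the theorems of Berestycki, Jin and Silvestre on stationary states,
traveling fronts and spreading in a population structured by space and trait
from a single product formula. The proof is short, and it needs no lower
bound on the competition kernel.
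\end{abstract}

\section{Introduction}

We consider nonnegative solutions of
\begin{equation}\label{eq:main}
u_t-\Delta u+\alpha g(y)u=\big(1-b(t,x)\big)u,
\qquad b(t,x)=\int_{\R^N}K(z)u(t,x,z)\dd z,
\end{equation}
where $x\in\R^m$, $y\in\R^N$, $\Delta=\Delta_x+\Delta_y$ and $\alpha>0$.
The unknown is the density of individuals with position $x$ and trait $y$.
The two Laplacians describe dispersal and mutation, $\alpha g$ is the
mortality due to selection, and $b$ is the competition felt at $x$. The
dependence of $b$ on $u$ destroys the comparison principle.

Throughout, $K$ is measurable and satisfies
\begin{equation}\label{eq:K}
0\le K(z)\le\kappa e^{\kappa|z|}\ \text{ for some }\kappa>0,
\qquad K>0\text{ on a set of positive measure},
\end{equation}
and $g$ is locally H\"older continuous with
\begin{equation}\label{eq:g}
g\ge0,\qquad g(y)\to+\infty\ \text{ as }|y|\to\infty.
\end{equation}
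Solutions are classical. For the Cauchy problem they are also continuous up
to $t=0$ and bounded on each finite time interval. A solution defined for all
$t\in\R$ is called \emph{entire}.

Let $\lambda_0$ be the lowest eigenvalue of $\cL=-\Delta_y+\alpha g$, and let
$\psi>0$ be its eigenfunction with $\|\psi\|_{L^2}=1$. The eigenvalue is
nondecreasing in $\alpha$, and the threshold for survival is
$\bar\alpha=\sup\{\alpha:\lambda_0<1\}$. We always take
$0<\alpha<\bar\alpha$, so that $\lambda_0<1$, and we set
\begin{equation}\label{eq:constants}
r=1-\lambda_0,\qquad c^*=2\sqrt r,\qquad V=\mu\psi,\qquad
\mu=r\Big(\int_{\R^N}K\psi\Big)^{-1}.
\end{equation}
The last integral is finite by Lemma \ref{l:decay} below.

The first theorem concerns stationary solutions and planar waves
$U(x\cdot e-ct,y)$ with $|e|=1$. The profile $U(s,y)$ of a wave solves
\begin{equation}\label{eq:wave}
-cU_s-U_{ss}+\cL U=\Big(1-\int_{\R^N}K(z)U(s,z)\dd z\Big)U
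\quad\text{in }\R\times\R^N,
\end{equation}
and it is a front if, for every $y$,
\begin{equation}\label{eq:limits}
\lim_{s\to+\infty}U(s,y)=0,\qquad\liminf_{s\to-\infty}U(s,y)>0.
\end{equation}

\begin{thm}\label{t:fronts}
Assume \eqref{eq:K}, \eqref{eq:g} and $0<\alpha<\bar\alpha$.
\begin{itemize}
\item[(i)] The function $V(y)$ is the only positive bounded stationary
solution of \eqref{eq:main}.
\item[(ii)] For $0\le c<c^*$, it is also the only positive bounded solution of
\eqref{eq:wave}.
\item[(iii)] For $c\ge c^*$, problem \eqref{eq:wave}--\eqref{eq:limits} has a
nonnegative bounded solution, unique up to translation in $s$. It tends to
$V$ as $s\to-\infty$ and to $0$ as $s\to+\infty$, uniformly in $y$.
\end{itemize}
\end{thm}

The second theorem says that a localized population spreads at speed $c^*$
and leaves the state $V$ behind it.

\begin{thm}\label{t:spreading}
Assume \eqref{eq:K}, \eqref{eq:g} and $0<\alpha<\bar\alpha$. Let $u\ge0$
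solve \eqref{eq:main} for $t>0$, with a continuous, compactly supported
initial datum $u_0\not\equiv0$. Then
\begin{align}
\lim_{t\to\infty}\ \sup_{|x|\ge ct,\ y\in\R^N}u(t,x,y)&=0
&&\text{for }c\ge c^*,\label{eq:outer}\\
\lim_{t\to\infty}\ \sup_{|x|\le ct,\ y\in\R^N}|u(t,x,y)-V(y)|&=0
&&\text{for }0\le c<c^*.\label{eq:inner}
\end{align}
In particular, $u(t,x,y)\to V(y)$ at every point $(x,y)$.
\end{thm}

These are Theorems 1.1 and 1.2 of H.~Berestycki, T.~Jin and L.~Silvestre
\cite{BJS}, under slightly weaker hypotheses. We do not use their upper bound
on $g$, nor their assumption in the spreading theorem that $K$ is bounded
below on a sufficiently large ball. The Neumann and fractional variants in
\cite[Section 2.4]{BJS} are not considered here.

The proof in \cite{BJS}, the only earlier one that we know of, expands $u$ in
eigenfunctions of $\cL$ and studies the coefficients as functions of $(t,x)$.
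Fast waves, slow waves and stationary states each need their own argument.
Spreading is obtained from a chain of uniform bounds, a compactness argument
adapted from F.~Hamel and L.~Ryzhik \cite{HR}, and further limiting arguments
for the individual coefficients.

We work instead at one fixed point $(t,x)$. Since $b$ does not depend on $y$
and $g$ does not depend on $x$, we can write
\begin{equation}\label{eq:idea}
u(t,x,\cdot)=e^{-\tau(\cL-\lambda_0)}f,
\end{equation}
where $f$ is a positive mixture of the trait profiles present at time
$t-\tau$. The unknown function $b$ affects only the weights of the mixture.
For a bounded entire solution we may let $\tau\to\infty$, and the positivity
of $f$ forces $u(t,x,\cdot)$ to be a multiple of $\psi$. This settles all
three types of solution at once. For the Cauchy problem we take $\tau=t$, and
the spectral gap makes $u(t,x,\cdot)$ a multiple of $\psi$ up to a small
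\emph{relative} error, with no need for a uniform bound on $u$. In both cases
only the scalar Fisher-KPP equation remains.

Several ingredients come from earlier work. The aim of reducing the problem
to the scalar equation is that of \cite{BJS}. Lemma \ref{l:decay} is a version
of their Proposition 2.5, and Lemma \ref{l:spectral}(ii) reuses two
observations from their Lemmas 2.6 and 2.7: modes with eigenvalue above $1$
vanish, and a nonzero function orthogonal to $\psi$ changes sign.
L.~Girardin \cite{G} obtained the scalar reduction for systems with finitely
many traits. For an equation in a single variable on a bounded domain,
H.~Leman, S.~M\'el\'eard and S.~Mirrahimi \cite[Section 1.2]{LMM} remove the
competition with a scalar integrating factor, use the spectral gap, and arrive
at a perturbed logistic equation. Our Section \ref{sec:speed} follows that
plan, with the integrating factor replaced by a measure on $\R^m$. The
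factorization of heat kernels on product spaces, which underlies
\eqref{eq:idea}, is classical; see M.~Murata \cite{M} for the related theory
of positive solutions on product domains. The Feynman-Kac formula was applied
to the Fisher-KPP equation with spatially non local competition by
S.~Penington \cite{P}.

Section \ref{sec:fronts} contains the product formula and the proof of
Theorem \ref{t:fronts}, and Section \ref{sec:speed} the proof of Theorem
\ref{t:spreading}. No result of \cite{BJS} is used. The appendix recalls the
proof of spreading for the scalar equation. Thus the only nonlinear result
that we quote without proof is the existence and uniqueness of scalar fronts,
which \cite{BJS} also quotes.

\section{Stationary solutions and traveling fronts}\label{sec:fronts}

\subsection{Spectral properties and decay in the trait}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ for the scalar product
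of $L^2(\R^N)$ and the norm of $L^p(\R^N)$. Under \eqref{eq:g}, the operator
$\cL$, defined by its quadratic form, has compact resolvent, and its lowest
eigenvalue is simple with a positive eigenfunction
\cite[Theorems XIII.67 and XIII.47]{RS}. By elliptic regularity,
$\psi\in C^2\cap H^1$. Let $\lambda_0<\lambda_1<\cdots$ be the distinct
eigenvalues, which tend to infinity, and let $P_k$ be the orthogonal
projections on their eigenspaces. Put
\[
\theta=\lambda_1-\lambda_0>0,\qquad
S_t=e^{-t(\cL-\lambda_0)}=\sum_{k\ge0}e^{-(\lambda_k-\lambda_0)t}P_k.
\]
All Brownian motions below have the Laplacian as generator. If $Y$ is such a
motion in $\R^N$, started at $y$, the Feynman-Kac formula
\cite[Section 6]{S} reads
\begin{equation}\label{eq:FKS}
S_tf(y)=\E\Big[e^{\int_0^t(\lambda_0-\alpha g(Y_\sigma))\dd\sigma}f(Y_t)\Big].
\end{equation}
Hence $|S_tf|\le e^{\lambda_0t}e^{t\Delta_y}|f|$, and $S_1$ is bounded from
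$L^1$ to $L^2$ and from $L^2$ to $L^\infty$. In particular, $\psi=S_1\psi$ is
bounded.

\begin{lemma}\label{l:spectral}
\emph{(i)} There is a constant $C$ such that, for $f\in L^1\cap L^2$ and
$t\ge2$,
\[
\|S_tf-\langle f,\psi\rangle\psi\|_\infty\le Ce^{-\theta t}\|f\|_1.
\]
\emph{(ii)} Let $h\in L^2$. Suppose that for every $\tau>0$ we can write
$h=S_\tau f_\tau$, where $f_\tau\ge0$ and $\|f_\tau\|_2\le Ce^{r\tau}$ with
$C$ independent of $\tau$. Then $h$ is a multiple of $\psi$.
\end{lemma}

\begin{proof}
For (i), write $S_t-P_0=S_1(S_{t-2}-P_0)S_1$. The middle factor has norm
$e^{-\theta(t-2)}$ on $L^2$, and the outer factors map $L^1$ to $L^2$ and
$L^2$ to $L^\infty$.

For (ii), we may assume $h\ne0$. We have
$P_kf_\tau=e^{(\lambda_k-\lambda_0)\tau}P_kh$, so
$\|P_kh\|_2\le Ce^{(1-\lambda_k)\tau}$ for all $\tau>0$. Thus $P_kh=0$
whenever $\lambda_k>1$, and there is a largest $j$ with $P_jh\ne0$. As
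$\tau\to\infty$,
\[
0\le e^{-(\lambda_j-\lambda_0)\tau}f_\tau
=\sum_{k\le j}e^{-(\lambda_j-\lambda_k)\tau}P_kh
\longrightarrow P_jh\quad\text{in }L^2.
\]
So $P_jh$ is nonnegative and nonzero. It cannot be orthogonal to $\psi$, and
therefore $j=0$.
\end{proof}

We use the maximum principle in its usual form for unbounded domains: a
bounded function with $h_t-\Delta h+qh\le0$ in a cylinder, where $q$ is
bounded below, is nonpositive if it is so on the parabolic boundary.

\begin{lemma}\label{l:decay}
Let $h\ge0$ be bounded and satisfy $h_t-\Delta h+\alpha gh\le h$ in
$\R\times\R^m\times\R^N$. Then for every $\gamma>0$ there is a constant
$C_\gamma$ such that $h\le C_\gamma e^{-\gamma|y|}$. This applies to $\psi$
and to every nonnegative bounded entire solution of \eqref{eq:main}.
\end{lemma}

\begin{proof}
Let $M=\sup h$ and choose $R>0$ with $\alpha g\ge\gamma^2+2$ for $|y|\ge R$.
Since $\Delta e^{-\gamma|y|}\le\gamma^2e^{-\gamma|y|}$ for $y\neq0$, the
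function
\[
\bar h=M\big(e^{t_0-t}+e^{\gamma(R-|y|)}\big)
\]
satisfies $\bar h_t-\Delta\bar h+(\alpha g-1)\bar h\ge0$ in
$\{t>t_0,\ |y|>R\}$. It is at least $M$ on the parabolic boundary of this set,
so $h\le\bar h$ inside. Letting $t_0\to-\infty$ gives
$h\le Me^{\gamma(R-|y|)}$ for $|y|>R$, and this bound is obvious for
$|y|\le R$. The last assertion holds because $\lambda_0<1$ and $b\ge0$.
\end{proof}

\subsection{A product formula and separation of variables}

Both theorems rest on the next lemma.

\begin{lemma}\label{l:product}
Let $u$ solve \eqref{eq:main} on the time interval $[t-\tau,t]$, with
$0\le u\le Ce^{-\gamma|y|}$ there for some $\gamma>\kappa$. For each
$x\in\R^m$ there is a positive measure $\Gamma$ on $\R^m$, of total mass at
most $e^{r\tau}$, such that
\begin{equation}\label{eq:product}
u(t,x,\cdot)=S_\tau f,\qquad
f(y)=\int_{\R^m}u(t-\tau,\xi,y)\,\Gamma(\mathrm d\xi).
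\end{equation}
\end{lemma}

\begin{proof}
The function $b$ is continuous by dominated convergence. Thus $u$ is a bounded
classical solution of the linear equation
\[
u_t-\Delta u=\big(r-b(t,x)\big)u+\big(\lambda_0-\alpha g(y)\big)u,
\]
whose coefficients are continuous and bounded above. Let $X$ and $Y$ be
independent Brownian motions in $\R^m$ and $\R^N$, started at $x$ and $y$. The
Feynman-Kac formula for such equations \cite[Theorem 5.7.6]{KS} gives
\[
u(t,x,y)=\E\Big[e^{\int_0^\tau(r-b(t-\sigma,X_\sigma))\dd\sigma}\;
e^{\int_0^\tau(\lambda_0-\alpha g(Y_\sigma))\dd\sigma}\;
u(t-\tau,X_\tau,Y_\tau)\Big].
\]
Define
\[
\Gamma(A)=\E\Big[e^{\int_0^\tau(r-b(t-\sigma,X_\sigma))\dd\sigma}\,
\mathbf 1_A(X_\tau)\Big].
\]
This measure does not depend on $y$, and its mass is at most $e^{r\tau}$ since
$b\ge0$. Taking the expectation first in $X$ and then in $Y$, and using
\eqref{eq:FKS}, we obtain \eqref{eq:product}.
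\end{proof}

\begin{prop}\label{p:separation}
The nonnegative bounded entire solutions of \eqref{eq:main} are exactly the
functions $w(t,x)V(y)$, where $w$ is a nonnegative bounded entire solution of
\begin{equation}\label{eq:KPP}
w_t-\Delta_xw=rw(1-w).
\end{equation}
\end{prop}

\begin{proof}
Let $u$ be a nonnegative bounded entire solution and fix $(t,x)$. By Lemmas
\ref{l:decay} and \ref{l:product}, for every $\tau>0$ we have
$u(t,x,\cdot)=S_\tau f_\tau$ with
$0\le f_\tau\le C_\gamma e^{r\tau}e^{-\gamma|y|}$. Lemma \ref{l:spectral}(ii)
shows that $u(t,x,\cdot)$ is a multiple of $\psi$. Hence $u=wV$, where
$w=u(\cdot,\cdot,0)/V(0)$ is bounded and as regular as $u$. For any function
of this form, $\cL u=\lambda_0u$ and $b=rw$ by \eqref{eq:constants}, so
\eqref{eq:main} is equivalent to \eqref{eq:KPP}.
\end{proof}

\subsection{Classification of the waves}

We need two classical facts about the scalar equation. The first is due to
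Aronson and Weinberger \cite{AW} and is proved in the appendix. The second is
due to Kolmogorov, Petrovsky and Piskunov \cite{KPP}.

\begin{prop}\label{p:scalar}
Let $\rho>0$.
\begin{itemize}
\item[(a)] Let $w$ be the bounded solution of $w_t-\Delta w=\rho w(1-w)$ in
$(0,\infty)\times\R^m$ with a bounded, continuous, nonnegative initial datum
that is not identically zero. If $0\le c<2\sqrt\rho$, then
$\sup_{|x|\le ct}|w(t,x)-1|\to0$ as $t\to\infty$.
\item[(b)] If $c\ge2\sqrt\rho$, the equation
$-\phi''-c\phi'=\rho\phi(1-\phi)$ has a nonincreasing solution with
$\phi(-\infty)=1$ and $\phi(+\infty)=0$, unique up to translation.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:fronts}]
By Proposition \ref{p:separation}, $V$ is a stationary solution, and any
positive bounded stationary solution equals $w(x)V(y)$ with $w$ a positive
bounded stationary solution of \eqref{eq:KPP}. Proposition \ref{p:scalar}(a)
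gives $w\equiv1$, which proves (i).

Next, apply Proposition \ref{p:separation} with $m=1$ to $U(x-ct,y)$. It shows
that the nonnegative bounded solutions of \eqref{eq:wave} are the functions
$\phi(s)V(y)$, where $\phi\ge0$ is bounded and
\begin{equation}\label{eq:ode}
-\phi''-c\phi'=r\phi(1-\phi).
\end{equation}
Put $w(t,x)=\phi(x-ct)$. If $0\le c<c^*$ and $\phi\not\equiv0$, Proposition
\ref{p:scalar}(a), used with a speed in $(c,c^*)$, gives
$\phi(s)=w(t,s+ct)\to1$ as $t\to\infty$. So $\phi\equiv1$, which proves (ii).

Finally, let $c\ge c^*$ and assume \eqref{eq:limits}, so that $\phi$ is not
constant. Since $\sup_xw(t,x)=\sup\phi$ for all $t$, comparison with the
solution of $\ell'=r\ell(1-\ell)$, $\ell(0)=\sup\phi$, gives $\phi\le1$. Then
\eqref{eq:ode} yields $(e^{cs}\phi')'\le0$. Also, $\phi'$ is bounded by
interior estimates, so $e^{cs}\phi'\to0$ as $s\to-\infty$. Hence $\phi'\le0$.
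The limits of $\phi$ at $\pm\infty$ are distinct constant solutions of
\eqref{eq:ode}, that is, $\phi(-\infty)=1$ and $\phi(+\infty)=0$. Conversely,
any such $\phi$ gives a solution of \eqref{eq:wave}--\eqref{eq:limits}. Now
(iii) follows from Proposition \ref{p:scalar}(b). The limits are uniform in
$y$ because $V$ is bounded.
\end{proof}

\section{The speed of propagation}\label{sec:speed}

Let $u$ be as in Theorem \ref{t:spreading}. Choose $R$ so that the support of
$u_0$ lies in $\{|x|<R,\ |y|<R\}$. Constants may now depend on $u_0$, but not
on $(t,x,y)$.

\subsection{Estimates on the trait profile}

We have $u_0\le C_0\chi(x)\psi(y)$ for some constant $C_0$ and some continuous
$0\le\chi\le1$ supported in $\{|x|\le R\}$. Since $b\ge0$, comparison with the
linear equation $h_t-\Delta h+\alpha gh=h$ gives
\begin{equation}\label{eq:upper}
u(t,x,y)\le C_0e^{rt}\,(e^{t\Delta_x}\chi)(x)\,\psi(y)\le C_0e^{rt}\psi(y).
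\end{equation}
In particular, $b$ is bounded on finite time intervals, and Lemma
\ref{l:product} applies on $[0,t]$. Define
\[
w(t,x)=\mu^{-1}\langle u(t,x,\cdot),\psi\rangle,
\qquad\text{so that}\quad wV=P_0u.
\]
The function $w$ is continuous and bounded on finite time intervals. It is
positive for $t>0$, by the strong maximum principle applied to $u$.

\begin{prop}\label{p:relax}
There is a constant $C$ such that, for all $t\ge2$, $x\in\R^m$ and $y\in\R^N$,
\begin{align}
|u(t,x,y)-w(t,x)V(y)|&\le Ce^{-\theta t}w(t,x),\label{eq:relax}\\
|b(t,x)-rw(t,x)|&\le Ce^{-\theta t/2}\big(1+w(t,x)\big).\label{eq:b}
\end{align}
\end{prop}

\begin{proof}
Fix $(t,x)$ and use Lemma \ref{l:product} with $\tau=t$. It gives
$u(t,x,\cdot)=S_tf$, where $f=\int u_0(\xi,\cdot)\,\Gamma(\mathrm d\xi)$ is
nonnegative and vanishes for $|y|\ge R$. Since $S_t$ is symmetric and
$S_t\psi=\psi$,
\[
\mu w(t,x)=\langle S_tf,\psi\rangle=\langle f,\psi\rangle
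\ge\Big(\min_{|y|\le R}\psi\Big)\|f\|_1.
\]
Thus \eqref{eq:relax} follows from Lemma \ref{l:spectral}(i).

By \eqref{eq:upper}, both $u$ and $wV=P_0u$ lie between $0$ and
$C_0e^{rt}\psi$. So $|u-wV|\le C_0e^{rt}\psi$. Let
$\eps=\theta/(2\theta+2r)$, and take the geometric mean of this bound and
\eqref{eq:relax} with weights $\eps$ and $1-\eps$:
\[
|u-wV|\le C\big(e^{rt}\psi\big)^{\eps}\big(e^{-\theta t}w\big)^{1-\eps}
\le Ce^{-\theta t/2}(1+w)\,\psi^\eps.
\]
Now $b-rw=\int K\,(u-wV)\dd y$, and $\int K\psi^\eps<\infty$ by \eqref{eq:K}
and Lemma \ref{l:decay}. This gives \eqref{eq:b}.
\end{proof}

\subsection{Convergence to $V(y)$}

Projecting \eqref{eq:main} on $\psi$ gives
\begin{equation}\label{eq:w}
w_t-\Delta_xw=(r-b)w.
\end{equation}
To justify this, take $\zeta\in C_c^\infty(\R^N)$ equal to $1$ near the
origin, put $\zeta_n(y)=\zeta(y/n)$, and integrate \eqref{eq:main} against
$\zeta_n\psi$. The error term is the scalar product of $u$ with
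\[
(\cL-\lambda_0)(\zeta_n\psi)=-2\nabla\zeta_n\cdot\nabla\psi-\psi\Delta\zeta_n,
\]
and this function tends to $0$ in $L^2$. So \eqref{eq:w} holds in the sense of
distributions. Its right-hand side is locally bounded. By parabolic $L^p$
estimates, $w$ is therefore a strong solution, to which the comparison
principle applies.

\begin{proof}[Proof of Theorem \ref{t:spreading}]
If $|x|\ge c^*t\ge R$, the first bound in \eqref{eq:upper} gives
\[
u(t,x,y)\le Ct^{-m/2}\exp\Big(rt-\frac{(c^*t-R)^2}{4t}\Big)
\le Ce^{c^*R/2}\,t^{-m/2}.
\]
This proves \eqref{eq:outer}.

Now let $0\le c<c^*$, and take any $\delta\in(0,1)$ with
$c<2\sqrt{r(1-\delta)}$. By \eqref{eq:b}, there is $T\ge2$ such that
$|b-rw|\le r\delta(1+w)$ for all $t\ge T$ and all $x$. For these times,
\eqref{eq:w} yields
\[
rw\big[(1-\delta)-(1+\delta)w\big]\le w_t-\Delta_xw
\le rw\big[(1+\delta)-(1-\delta)w\big].
\]
Hence $w_-\le w\le w_+$ for $t\ge T$, where $w_\pm$ solve
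\[
\partial_tw_\pm-\Delta_xw_\pm=rw_\pm\big[(1\pm\delta)-(1\mp\delta)w_\pm\big],
\qquad w_\pm(T,\cdot)=w(T,\cdot).
\]
The common initial datum is positive, continuous and bounded. The functions
$\frac{1\mp\delta}{1\pm\delta}w_\pm$ solve the equation in Proposition
\ref{p:scalar}(a) with $\rho=r(1\pm\delta)$. We apply that proposition with a
speed slightly larger than $c$, to absorb the shift of the initial time, and
find
\[
\frac{1-\delta}{1+\delta}\le\liminf_{t\to\infty}\inf_{|x|\le ct}w
\le\limsup_{t\to\infty}\sup_{|x|\le ct}w\le\frac{1+\delta}{1-\delta}.
\]
Letting $\delta\to0$ shows that $w\to1$ uniformly on $\{|x|\le ct\}$. Finally,
\eqref{eq:relax} gives
\[
\sup_{y\in\R^N}|u(t,x,y)-V(y)|
\le Ce^{-\theta t}w(t,x)+\|V\|_\infty|w(t,x)-1|,
\]
and \eqref{eq:inner} follows.
\end{proof}

\appendix

\section{Spreading for the scalar equation}

Here is the standard proof of Proposition \ref{p:scalar}(a). Fix
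$c<c'<2\sqrt\rho$. Choose $\delta>0$ small and $L$ large, so that the first
Dirichlet eigenvalue $\beta$ of $-\Delta$ in the ball $B_L\subset\R^m$
satisfies $\beta+c'^2/4\le\rho(1-\delta)$. Let $\varphi>0$ be the
corresponding eigenfunction. For $q\in\R^m$ with $|q|\le c'$, the function
\[
h(t,x)=\eps e^{-q\cdot(x-qt)/2}\varphi(x-qt),\qquad|x-qt|\le L,
\]
satisfies $h_t-\Delta h=(\beta+|q|^2/4)h\le\rho(1-\delta)h$. Since
$w(1,\cdot)$ is positive and continuous, we can choose $\eps>0$, independent
of $q$, such that $h\le\delta$ and $h(0,\cdot)\le w(1,\cdot)$ in $B_L$. Then
$h$ is a subsolution that vanishes on $\{|x-qt|=L\}$, and comparison gives
$w(1+t,qt)\ge\eps\varphi(0)$ for all $t\ge0$. Therefore
$w\ge\eps\varphi(0)$ on $\{t\ge1,\ |x|\le c'(t-1)\}$.

Let $t_n\to\infty$ and $|x_n|\le ct_n$. By parabolic estimates, a subsequence
of $w(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to a bounded entire
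solution, which is at least $\eps\varphi(0)$ everywhere. Compare it from above
and below with positive solutions of $\ell'=\rho\ell(1-\ell)$, and let the
starting time tend to $-\infty$. This shows that it equals $1$. Hence
$w(t_n,x_n)\to1$, as required. \qed

\end{document}
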